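\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lan}{\langle}
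\newcommand{\ran}{\rangle}

\begin{document}

\title{Witten's top Chern class and the transposed polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten's top Chern class is the localized Chern character of a 2-periodic Koszul complex, up to a Todd factor. For every invertible polynomial, in every genus and with narrow markings, we express this class through Chern classes and reduced virtual classes of products of linear systems. The formula holds on the compact moduli space and needs no concavity. Over smooth curves we then compute the Fourier coefficients of the class at local systems with nontrivial components. They are Berezin integrals of the exponential of the Berglund--H\"ubsch transpose.
\end{abstract}

\keywords{two periodic complexes, cosection localizations, Witten's top Chern class, invertible polynomials, mirror symmetry}

\maketitle

\setcounter{tocdepth}{1}
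\tableofcontents

\section{Introduction}

\subsection{Main Results}
Consider a polynomial
\[ W=M_1+\dots+M_N,\qquad M_m=x_{m-1}x_m^{a_m},\qquad a_m\ge 2, \]
where either $x_0:=1$ (a \emph{chain}), or $N\ge2$ and $x_0:=x_N$ (a \emph{loop}). By an \emph{invertible polynomial} we mean a sum of chains and loops in disjoint sets of variables; see \cite{KS}. For any such polynomial we write $M_m=\prod_i x_i^{E_{mi}}$ and $\delta=\det E$. The transpose of Berglund and H\"ubsch \cite{BH} is
\[ W^T=\sum_i\prod_m y_m^{E_{mi}} . \]

Let $\fS$ be the moduli stack of stable $W$-curves of genus $g$ with narrow markings \cite{FJR}. It carries a universal curve $\pi:\fC\to\fS$ with line bundles $L_1,\dots,L_N$. The virtual class of the Landau--Ginzburg model is \emph{Witten's top Chern class} $c_W\in A^*(\fS)$. Polishchuk and Vaintrob \cite{PV} construct it from the localized Chern character of a 2-periodic Koszul complex. By Chang--Li--Li \cite{CLL} and Kim--Oh \cite{KO}, that operation is the cosection localization of Kiem--Li \cite{KL}. We normalize the sign so that $c_W=c_{\mathrm{top}}(\bigoplus_i R^1\pi_*L_i)$ when no $L_i$ has a section on any fiber.

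These results identify two constructions of $c_W$. We use them to compute the class and to see how the mirror polynomial $W^T$ is contained in it.

\medskip

Let $W$ be a chain or a loop. For $0\le k\le N$, let $q:Z_k\to\fS$ parametrize $k$-tuples of lines $\CC x_i\subset H^0(L_i)$, $i\le k$. Let $h_1,\dots,h_k$ be the hyperplane classes, and set
\[ J_k=\{m : M_m \text{ involves only } x_1,\dots,x_k\}. \]
The monomials $M_m$ with $m\in J_k$ give everywhere independent cosections of the obstruction sheaf of $Z_k$. Removing them yields a reduced virtual class $[Z_k]^{\red}$; see \S\ref{monomial}. In particular $[Z_0]^{\red}=[\fS]$.

Let $u$ be a variable. For a given $j$ with $1\le j\le N$, put
\begin{equation}\label{weights}
t_i=h_i\ \ (i<j),\qquad t_j=u,\qquad t_i=-\frac{t_{i-1}}{a_i}\ \ (i>j),\qquad \ell_m=\sum_iE_{mi}t_i ,
\end{equation}
and
\[ w_j=\frac{\partial \ell_j}{\partial u},\qquad
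\Phi_j=\prod_{m\le j,\ m\notin J_{j-1}}\frac1{\ell_m}\ \cdot\ \prod_{i\ge j}\frac{1}{e_{t_i}(R\pi_*L_i)} . \]
Here $e_t$ is the equivariant Euler class. We have $w_j=a_j$, except that a loop has $w_1=\delta/(a_2\cdots a_N)$. In both cases $w_1\cdots w_N=\delta$.

\begin{Thm}\label{ThmA}
For every chain or loop $W$ and every genus, we have in $A^*(\fS)$
\[ c_W=\sum_{j=1}^N(-1)^{j-1}w_1\cdots w_j\ q_*\big(\Res\Phi_j\cap[Z_{j-1}]^{\red}\big)+(-1)^N\delta\ q_*[Z_N]^{\red}. \]
\end{Thm}

The class $c_W$ is multiplicative for sums of polynomials in disjoint variables \cite[\S4]{CLL}, so this covers all invertible polynomials.

\medskip

We apply Theorem \ref{ThmA} to mirror symmetry. Let $W$ be any invertible polynomial. Let $\pi:C\to B$ be a family of smooth projective curves of genus $g\ge2$ over a connected smooth quasi-projective variety, with sections $p_1,\dots,p_n$. A narrow sector $(\theta_{1k},\dots,\theta_{Nk})\in(0,1)^N$ at $p_k$ determines integers
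\[ b_{mk}=\sum_iE_{mi}\theta_{ik}-1\ge0 . \]
The $W$-structures are the solutions of
\begin{equation}\label{Wstr}
\bigotimes_iL_i^{E_{mi}}\cong\omega(-\Lambda_m),\qquad \Lambda_m:=\sum_kb_{mk}p_k,\qquad 1\le m\le N .
\end{equation}
Assume that the resulting degrees $d_i=\deg L_i$ are integers. Then the solutions form a finite \'etale cover $s:S\to B$, whose fibers are torsors under a finite abelian group.

The characters of that group correspond to tuples $\rho=(\rho_1,\dots,\rho_N)$ of rank one local systems on the curve with trivializations
\begin{equation}\label{dual}
\bigotimes_m\rho_m^{E_{mi}}\cong\CC,\qquad 1\le i\le N .
\end{equation}
These are the local systems for the group of diagonal symmetries of $W^T$. For such a tuple on $C$, the class $c_W$ has a Fourier coefficient $\widehat c_W(\rho)$ in the twisted cohomology of $B$; see \S\ref{Fourier}.

Suppose that every $\rho_m$ is nontrivial on the fibers of $\pi$, and let $V=\bigoplus_mR^1\pi_*\rho_m$. In \S\ref{Berezin} we define the following in the algebra $H^*(B,\Lambda^\bullet V)$, allowing twists by local systems from $B$.
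\begin{itemize}
\item The section $p_k$ gives a class $y_m(p_k)$ for each variable $y_m$.
\item Each monomial of $W^T$, of degree $r$ say, gives the class in $H^{r-2}(B,\Lambda^rV)$ of the small diagonal of $C^r$. The sum of these classes is $\tau(W^T)$.
\item The canonical linear system gives a Berezin integral $\int$, which picks out the top exterior power of $V$.
\end{itemize}

\begin{Thm}\label{ThmB}
For every invertible polynomial $W$, every $g\ge2$, and every such $\rho$,
\[ \widehat c_W(\rho)=(-1)^N\delta\int \exp\big(\tau(W^T)\big)\prod_{k=1}^n\prod_{m=1}^N y_m(p_k)^{b_{mk}} . \]
\end{Thm}

The right side has the form of a genus $g$ amplitude of the orbifold B-model of $W^T$. The monomials $\prod_my_m^{b_{mk}}$ are those assigned to the narrow sectors by the mirror map of Krawitz \cite{Kr}. If $W$ is a loop or $W=x^r$, then only the trivial character is excluded. The theorem then determines $c_W$ on $S$ up to the pullback of a class on $B$.

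\medskip

These results fall short of the all-genus mirror conjecture for arbitrary symmetry groups. We do not extend Theorem \ref{ThmB} to nodal curves or to broad markings, and we give no B-model expression when some $\rho_m$ is trivial. Theorem \ref{ThmA} holds on the compact moduli space, but we do not evaluate its reduced classes along the boundary.

\subsection{Acknowledgments}
Several ideas come from earlier work. Treating the coefficients of a polynomial as fields is the $p$-field construction of Chang--Li \cite{CL}, and Favero--Kelly \cite{FK} use such fields in their study of Berglund--H\"ubsch mirrors. The residue argument in \S\ref{wall} is a version of the usual wall-crossing formula for a circle action \cite{Ka}. Lemma \ref{det} goes back to Deligne and underlies Schoen's construction of Weil cycles \cite{Sch}. The small diagonal classes are twisted forms of those of Gross--Schoen \cite{GS}.

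\subsection{Conventions}
We work over $\CC$. Chow groups have rational coefficients and cohomology has complex coefficients. The bundle $\PP(A)$ parametrizes lines in $A$. For a K-theory class $F$ we set $e_t(F)=t^{\rank F}\sum_kc_k(F)t^{-k}$. We write $\Res$ for the coefficient of $u^{-1}$ in the expansion at $u=\infty$. Products and symmetric products of spaces over $B$ are taken over $B$.

\section{Koszul Complexes with Monomial Cosections}

In this section we recall what we need from \cite{KO} and prove a finite-dimensional form of Theorem \ref{ThmA}.

\subsection{Definition}
Let $F$ be a vector bundle on a Deligne--Mumford stack $Y$. Let $\alpha\in H^0(F^\vee)$ and $\beta\in H^0(F)$ satisfy $\lan\alpha,\beta\ran=0$. The operator $\alpha\wedge+\iota_\beta$ makes $\Lambda^\bullet F^\vee$ a 2-periodic complex $\{\alpha,\beta\}$, strictly exact off the common zero locus $Z(\alpha,\beta)$. For smooth $Y$, set
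\[ e(\alpha,\beta)=\td(F)\cdot\ch^Y_{Z(\alpha,\beta)}\{\alpha,\beta\}\cap[Y]\in A_*(Z(\alpha,\beta)). \]
We use three facts.
\begin{enumerate}
\item[(K1)] The localized Chern character is a bivariant class \cite{PV}.
\item[(K2)] The normal cone $C_{Z(\beta)}Y\subset F$ lies in the kernel of $\alpha$, and $e(\alpha,\beta)$ is its image under the cosection localized Gysin map $0^!_{F,\alpha}$. This map is $\td(F)\cdot\ch\{\alpha,t_F\}$, where $t_F$ is the tautological section on the total space of $F$ \cite[Theorem 1.1, \S2.3, \S2.5]{KO}.
\item[(K3)] Let $0\to K\to F\to Q\to0$ be an exact sequence of vector bundles, with $\beta\in H^0(K)$ and $\alpha\in H^0(Q^\vee)$. Then $\td(F)\cdot\ch\{\alpha,\beta\}$ is $(-1)^{\rank Q}$ times the composite of the localized top Chern class operations of $(K,\beta)$ and $(Q^\vee,\alpha)$ \cite[\S2.4]{KO}.
\end{enumerate}
By (K2), the class $e(\alpha,\beta)$ has pure codimension $\rank F$ and depends on $\alpha$ only through $\alpha|_{Z(\beta)}$.

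By (K1), it commutes with smooth pullback and with restriction to smooth substacks. Hence it is \emph{homotopy invariant}: if $(\alpha_\lambda,\beta_\lambda)$ is a family over $\mathbb A^1$ whose zero loci lie in a fixed closed substack $Y'$, then the image of $e(\alpha_\lambda,\beta_\lambda)$ in $A_*(Y')$ does not depend on $\lambda$. All of this holds equivariantly for a torus, by applying it to approximations of the Borel construction \cite{EG}.

\subsection{Reduced classes}
Let $\beta$ be a section of $F$ on a smooth stack $Y_0$, with zero locus $Z$. Let $\sigma:F\to Q$ be a map of vector bundles which is surjective along $Z$ and satisfies $\sigma\beta=0$. Applying (K2) locally to the components of $\sigma$ shows that $C_ZY_0$ lies in $K=\ker\sigma|_Z$. Define
\begin{equation}\label{defred}
[Z]^{\red}=0^!_K[C_ZY_0]=\big\{c(F-Q)\cap s(Z,Y_0)\big\}_{\dim Y_0-\rank K}.
\end{equation}
The class $c(T_{Y_0})\cap s(Z,Y_0)$ is intrinsic to $Z$ \cite[Example 4.2.6]{Ful}. So $[Z]^{\red}$ depends only on $Z$ and on the K-theory class $(F-Q-T_{Y_0})|_Z$.

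\begin{Lemma}\label{pfield}
Let $c$ be the tautological section on $Y=\tot Q^\vee$. Then $Z(c\circ\sigma,\beta)=Z$ and
\[ e(c\circ\sigma,\beta)=(-1)^{\rank Q}[Z]^{\red}. \]
\end{Lemma}

\begin{proof}
The first claim follows from the surjectivity of $\sigma|_Z$. The normal cone of $Z(\beta)$ in $Y$ is $C_ZY_0\times_ZQ^\vee$, which lies in $K\times_ZQ^\vee$. By (K1) and (K2) we may compute on the latter stack. There $t_F$ takes values in $K$, and the cosection is the section $c$ of $Q^\vee$. So (K3) gives
\[ (-1)^{\rank Q}\,0^!_{Q^\vee}0^!_K[C_ZY_0\times_ZQ^\vee]=(-1)^{\rank Q}\,0^!_K[C_ZY_0]. \qedhere \]
\end{proof}

\subsection{Monomial cosections}\label{monomial}
Let $W$ be a chain or a loop. The following observation controls all the supports below.

\begin{Lemma}\label{cross}
Let $c\in\CC^N$, and let $x\in\CC^N$ be a critical point of $\sum_mc_mM_m$. Then for each $m$, either $c_m=0$ or $x_m=0$.
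\end{Lemma}

\begin{proof}
Applying $x_i\partial_i$ gives $\sum_mE_{mi}c_mM_m(x)=0$ for all $i$. Since $E$ is invertible, $c_mM_m(x)=0$ for all $m$.

Suppose that $c_m\ne0$ and $x_m\ne0$. Then $x_{m-1}$ is one of the variables, and it vanishes at $x$. Apart from $M_m$, this variable occurs in only one monomial, and there its exponent is at least two. So the derivative with respect to $x_{m-1}$ equals $c_mx_m^{a_m}\neq0$, a contradiction.
\end{proof}

Now let $\fS$ be any smooth Deligne--Mumford stack of finite type. Let $\beta_i:A_i\to F_i$, $1\le i\le N$, be maps of vector bundles on $\fS$. Write $A=\bigoplus A_i$ and $F=\bigoplus F_i$, and regard $\beta=(\beta_i)$ as a section of $F$ on $\tot A$. Suppose that we have sections $\alpha_1,\dots,\alpha_N$ of $F^\vee$ on $\tot A$ with the following properties.
\begin{enumerate}
\item[(M1)] The function $\lan\alpha_m(x),v\ran$ on $A\oplus F$ has degree $E_{mi}$ in $(x_i,v_i)$, for each $i$.
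\item[(M2)] $\lan\alpha_m,\beta\ran=0$ for each $m$.
\item[(M3)] If $\beta(x)=0$ and $\sum_mc_m\alpha_m(x)=0$ at a point $x$, then for each $m$, either $c_m=0$ or $x_m=0$.
\end{enumerate}
By (M3), the zero locus of $(\sum_m\alpha_m,\beta)$ is supported on the zero section. Define
\[ c_W=e\Big(\sum_m\alpha_m,\beta\Big)\in A^*(\fS). \]

Let $P_k=\PP(A_1)\times_\fS\dots\times_\fS\PP(A_k)$. Let $Z_k\subset P_k$ be the zero locus of $(\beta_1,\dots,\beta_k)$, viewed as a section of $\bigoplus_{i\le k}F_i\ot\cO_i(1)$. By (M1), the $\alpha_m$ with $m\in J_k$ define a map
\[ \bigoplus_{i\le k}F_i\ot\cO_i(1)\longrightarrow\bigoplus_{m\in J_k}\cO(E_m),\qquad \cO(E_m):=\bigotimes_i\cO_i(E_{mi}). \]
It kills the section by (M2). It is surjective along $Z_k$ by (M3), applied to $(x_1,\dots,x_k,0,\dots,0)$. Thus \eqref{defred} defines $[Z_k]^{\red}$. We write $z_k\in A^*(P_k)$ for its pushforward.

\begin{Prop}\label{finite}
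The formula of Theorem \ref{ThmA} holds for these data, with $A_i-F_i$ in place of $R\pi_*L_i$.
\end{Prop}

\subsection{Proof of Proposition \ref{finite}}\label{wall}
We regard the coefficients of the monomials as coordinates. Let $Y=\tot A\times\mathbb A^N$, with coordinates $c_m$ on the second factor, and let $\alpha=\sum_mc_m\alpha_m$.

Let $T=\mathbb G_m^N$ act on $A_i$ and $F_i$ with weight $t_i$, and on $c_m$ with weight $-\ell_m$, where $\ell_m=\sum_iE_{mi}t_i$. Then $\alpha$ and $\beta$ are invariant. We obtain one equivariant class
\[ \Xi=e(\alpha,\beta)\in A^T_*(Z(\alpha,\beta)), \]
and we compare its restrictions to a sequence of open sets.

\medskip
\emph{Step 1.} For $0\le k\le N$, consider
\begin{align*}
U_k&=\{x_i\ne0\text{ for }i\le k,\ \ c_m\ne0\text{ for }m>k\}\subset Y,\\
X_k&=\{x_i=0\text{ for }i>k,\ \ c_m=0\text{ for }m\le k\}\subset U_k .
\end{align*}
By (M3), $\Xi|_{U_k}$ is supported on $X_k$. We have $A^*_T(X_k)=A^*(P_k)$. Indeed, $t_i=h_i$ for $i\le k$, and the relations $\ell_{k+1}=\dots=\ell_N=0$ determine the remaining $t_i$. So $\Xi|_{U_k}$ defines a class $\gamma_k\in A^*(P_k)$.

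Restriction to $c=(1,\dots,1)$ identifies $\gamma_0$. Since $[U_N/T]$ is the total space of $\bigoplus_m\cO(-E_m)$ over $P_N$, Lemma \ref{pfield} identifies $\gamma_N$. The results are
\begin{equation}\label{ends}
\gamma_0=c_W,\qquad \gamma_N=(-1)^Nz_N .
\end{equation}

\medskip
\emph{Step 2.} Fix $j$ with $1\le j\le N$, and put $J=J_{j-1}\subset\{1,\dots,j-1\}$. Consider
\begin{align*}
U&=\{x_i\ne0\text{ for }i<j,\ \ c_m\ne0\text{ for }m>j\}\supset U_{j-1}\cup U_j,\\
X^0&=\{x_i=0\text{ for }i\ge j,\ \ c_m=0\text{ for }m\le j\}\subset U .
\end{align*}
For $m>j$, the relation $\ell_m=0$ reads $t_{m-1}+a_mt_m=0$. Hence
\[ A^*_T(X^0)=A^*(P_{j-1})[u], \]
with the $t_i$ given by \eqref{weights}.

The stack $U$ is an equivariant vector bundle over $X^0$. We use three of its subbundles:
\begin{itemize}
\item $X^+$, with fiber coordinate $x_j$;
\item $X^-$, with fiber coordinate $c_j$;
\item $X'=\{c_m=0\text{ for }m\in J\}$, which contains $X^+$ and $X^-$.
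\end{itemize}
All three have equivariant Chow ring $A^*(P_{j-1})[u]$.

By (M3), $\Xi|_U$ is supported on $X^+\cup X^-$. Write its image in $A^T_*(X^+\cup X^-)$ as $\xi^++\xi^-$, with $\xi^\pm\in A^*_T(X^\pm)$. Since $X^-\cap U_j$ and $X^+\cap U_{j-1}$ are empty,
\begin{equation}\label{restr}
\gamma_j=\xi^+|_{u=h_j},\qquad \gamma_{j-1}=\xi^-|_{\ell_j=0}.
\end{equation}

\medskip
\emph{Step 3.} We claim that the image of $\Xi|_U$ in $A^*_T(X')$ is
\begin{equation}\label{f}
f=(-1)^{|J|}\,z_{j-1}\prod_{i\ge j}e_{t_i}(F_i).
\end{equation}

First multiply the terms $c_m\alpha_m$ with $m\notin J$ by a parameter $\lambda$. The pairing with $\beta$ remains zero by (M2). For $m\in J$ we have $x_m\ne0$ on $U$, so by (M3) the zero locus stays in $X'$ for every $\lambda$. We may therefore replace $\alpha$ by $\alpha'=\sum_{m\in J}c_m\alpha_m$.

By (M1), $\alpha'$ involves only the bundles $A_i$ and $F_i$ with $i<j$. So we may next multiply $\beta_j,\dots,\beta_N$ by $\lambda$ without changing the pairing. The zero locus again stays in $X'$, by (M3) applied to $(x_1,\dots,x_{j-1},0,\dots,0)$.

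It remains to compute $e(\alpha',(\beta_1,\dots,\beta_{j-1},0,\dots,0))$. Apply Lemma \ref{pfield} with $Y_0=X'$ and $Q=\bigoplus_{m\in J}\cO(E_m)$. The normal cone is pulled back from that of $Z_{j-1}\subset P_{j-1}$. Each summand $F_i$ with $i\ge j$ carries the zero section and contributes its Euler class. This proves \eqref{f}.

\medskip
\emph{Step 4.} The Euler class of $X'$ over $X^0$ is
\[ e(X')=\prod_{i\ge j}e_{t_i}(A_i)\prod_{m\le j,\ m\notin J}(-\ell_m). \]
Each $t_i$ with $i\ge j$ is a nonzero multiple of $u$. The second product runs over $m=j$ and, for a loop with $j\ge2$, also over $m=1$. The coefficient of $u$ in $\ell_j$ is $w_j\ne0$. In the additional case, $\ell_1=a_1h_1+t_N$ also has a nonzero coefficient of $u$. So $e(X')$ is invertible in $A^*(P_{j-1})((u^{-1}))$.

Pushing $\xi^\pm$ forward to $X'$ and dividing by $e(X')$, we get from \eqref{f}
\[ \frac{\xi^+}{e_u(A_j)}-\frac{\xi^-}{\ell_j}=\frac f{e(X')}=(-1)^jz_{j-1}\Phi_j . \]
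Now take residues. By the definition of Segre classes, the first term gives the pushforward of $\xi^+|_{u=h_j}$ along $q_j:P_j\to P_{j-1}$. The second gives $w_j^{-1}\xi^-|_{\ell_j=0}$. By \eqref{restr},
\[ \gamma_{j-1}=w_j\big(q_{j*}\gamma_j+(-1)^{j-1}z_{j-1}\Res\Phi_j\big). \]
Iterating for $j=1,\dots,N$ and using \eqref{ends} proves the proposition. \hfill$\Box$

\begin{example}
Let $\fS$ be a point, and take $A_i=F_i=\CC$, $\beta=0$, and $\alpha_m=dM_m$. Then $c_W$ is $(-1)^N$ times the Milnor number of $W$. For a chain with $N=2$, the formula gives $1-a_1+a_1a_2$. For a loop, the intermediate terms vanish for dimension reasons, and the formula gives $1+(-1)^N\delta=(-1)^Na_1\cdots a_N$.
\end{example}

\section{Comparison with the Transposed Polynomial}

We apply Proposition \ref{finite} to families of curves. We first describe the closest earlier results.

\begin{Rmk}
Chang, Li, and Li \cite{CLL} give an explicit formula for $c_W$ when the cohomology sheaves of $R\pi_*L_i$ are locally free. Gu\'er\'e \cite{Gu1,Gu2} obtains formulas without concavity for invertible polynomials, in genus zero or after multiplication by the top Hodge class. If $H^0(L_1)=0$ on all fibers, Theorem \ref{ThmA} reduces to its first term, which is a formula of his type. Reduced classes also occur in the logarithmic compactifications of Chen, Janda, Ruan, and Sauvaget \cite{CJRS,CJR}; see \cite{CJRS} for the case $W=x^r$.

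He, Li, Shen, and Webb \cite{HLSW} prove all-genus mirror symmetry for the maximal symmetry group, using semisimple reconstruction.\footnote{Their theorem excludes chain variables of weight $1/2$.} That statement concerns the pushforward of $c_W$ to the moduli of curves, which is the Fourier coefficient at the trivial character. The other characters enter for smaller groups; see Corollary \ref{groups}. The recent all-genus comparison in \cite{LGCY} is with Gromov--Witten theory rather than with the transposed polynomial.
\end{Rmk}

\subsection{Proof of Theorem \ref{ThmA}}\label{proofA}
We work in slightly greater generality. Let $\pi:\fC\to\fS$ be a family of connected twisted nodal curves over a smooth Deligne--Mumford stack, and assume that both stacks have quasi-projective coarse spaces. Let $L_i$ be line bundles on $\fC$ with homomorphisms
\begin{equation}\label{phi}
\bigotimes_iL_i^{E_{mi}}\longrightarrow\omega_\pi,\qquad 1\le m\le N,
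\end{equation}
which are isomorphisms at the generic points of every fiber.

For stable $W$-curves, we obtain such maps by twisting each $L_i$ down by the marking gerbes. Since the markings are narrow, this twist does not change $R\pi_*L_i$.

Let $H\subset\fC$ be the pullback of a general divisor of large degree on the coarse space. It contains no component of a fiber, so it is flat over $\fS$, and $R^1\pi_*L_i(H)=0$. Thus
\[ \beta_i:A_i=\pi_*L_i(H)\longrightarrow F_i=\pi_*(L_i(H)/L_i) \]
represents $R\pi_*L_i$. On $Z(\beta)$, the monomial $M_m$ defines a cosection $\sigma_m$ of $F$ by
\[ \sigma_m(x)(v)=\sum_i\partial_iM_m(x)\,[v_i]\in H^1(\omega)=\CC , \]
where $[v_i]\in H^1(L_i)$ is the image of $v_i$. Witten's top Chern class is the localization of the virtual class of $Z(\beta)$ by $\sum_m\sigma_m$; see \cite{CLL}. By (K2), it suffices to extend the $\sigma_m$ to sections $\alpha_m$ satisfying (M1)--(M3).

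All the classes in the theorem commute with smooth pullback. By Jouanolou's construction we may pull back to an affine bundle over $\fS$ whose coarse space is affine. This does not change the Chow groups, and afterwards every short exact sequence of vector bundles on $\fS$ splits.

Choose $l\ge\deg M_m$ for all $m$, and set
\[ I^+=\bigoplus_i\pi_*(L_i/L_i(-lH))\ \subset\ I=\bigoplus_i\pi_*(L_i(H)/L_i(-lH)). \]
For $x\in I$, the polar part of $M_m(x)$ is a well-defined element of $\pi_*(\omega_\pi(lH)/\omega_\pi)$. Let $R_m(x)$ be its image in $R^1\pi_*\omega_\pi=\cO_\fS$. This is a polynomial on $I$ of multidegree $(E_{mi})_i$. It vanishes on $I^+$. It also vanishes on the image of $A$, because there $M_m(x)$ is a global section of $\omega_\pi(lH)$.

Choose a splitting $I=I^+\oplus F$ compatible with the direct sums. Define $\alpha_m$ to be the pullback to $A$ of
\[ \int_0^1(\partial_vR_m)(x^+,\lambda v)\,d\lambda . \]
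Then (M1) holds, and $\lan\alpha_m,\beta\ran=R_m|_A=0$ gives (M2). Moreover $\alpha_m|_{Z(\beta)}=\sigma_m$.

For (M3), suppose that $\beta(x)=0$ and $\sum_mc_m\sigma_m(x)=0$. By Serre duality, the sections $\sum_mc_m\partial_iM_m(x)$ of $L_i^{-1}\ot\omega$ all vanish. If $x_m\neq0$, choose a general point on a component where $x_m$ does not vanish. At this point the maps \eqref{phi} are multiplications by nonzero constants, so Lemma \ref{cross} gives $c_m=0$.

Proposition \ref{finite} now applies. \hfill$\Box$

\subsection{Fourier coefficients}\label{Fourier}
From now on we use the setting of Theorem \ref{ThmB}. The stack of line bundles together with isomorphisms \eqref{Wstr} is a finite gerbe over
\[ S\subset\prod_i\Pic^{d_i}_{C/B}. \]
We apply \S\ref{proofA} to this gerbe and identify its Chow ring with that of $S$ by pullback.

A rank one local system $\eta$ on $C$ induces a local system $\eta^{(d)}$ on $\Sym^dC$, with stalk $\bigotimes_k\eta_{x_k}$ at the divisor $\sum_k x_k$. By geometric class field theory, $\eta^{(d)}$ is pulled back from a local system on $\Pic^d_{C/B}$. We denote its stalk at $L$ by $\eta(L)$. This stalk is multiplicative in $\eta$ and in $L$. If $\eta$ is nontrivial on a curve, then the associated local system is nontrivial on its Picard variety.

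Let $\rho$ satisfy \eqref{dual}, and consider the local system
\[ \varepsilon=\bigotimes_m\rho_m(\omega(-\Lambda_m)) \]
on $B$. By \eqref{Wstr} and \eqref{dual},
\[ s^*\varepsilon=\bigotimes_i\Big(\bigotimes_m\rho_m^{E_{mi}}\Big)(L_i)\cong\CC . \]
Let $\chi_\rho$ be the resulting nowhere zero flat section of $s^*\varepsilon$. The \emph{Fourier coefficient} of $c_W$ is
\[ \widehat c_W(\rho)=s_*(\chi_\rho\cdot c_W)\in H^*(B,\varepsilon). \]

These coefficients determine $c_W$ in cohomology. Indeed, the fiber $S_b$ is a torsor under the kernel of the isogeny $E$ of $\mathrm{Jac}(C_b)^N$. The characters of this kernel correspond to the rank one local systems on the target whose pullback is trivial, and hence to the tuples $\rho$ on $C_b$. The section $\chi_\rho$ transforms by the character corresponding to $\rho$. Every such tuple extends to $C$ after we pass to a finite \'etale cover of $B$ and then to the total space of the curve, so as to acquire a section. Both base changes are injective on cohomology.

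\subsection{The Berezin integral}\label{Berezin}
Suppose that each $\rho_m$ is nontrivial on the fibers. Then
\[ R\pi_*\rho_m=V_m[-1], \]
where $V_m$ is a local system of rank $2g-2$.

For $\mathbf r=(r_1,\dots,r_N)$, let $C^{(\mathbf r)}=\prod_m\Sym^{r_m}C$, with the local system $\cR=\boxtimes_m\rho_m^{(r_m)}$. External product followed by pushforward along addition of divisors makes $\bigoplus_{\mathbf r}H^*(C^{(\mathbf r)},\cR)$ a graded commutative algebra. By the K\"unneth formula,
\[ H^k(C^{(\mathbf r)},\cR)=H^{k-|\mathbf r|}\Big(B,\bigotimes_m\Lambda^{r_m}V_m\Big). \]
We normalize this identification so that pushforward from $C^{|\mathbf r|}$ is the projection from tensor powers to exterior powers. The algebra is then $H^*(B,\Lambda^\bullet V)$.

Let $y_m(p_k)$ be the class of the section $p_k$ in
\[ H^2(C,\rho_m\ot\pi^*p_k^*\rho_m^{-1})=H^1(B,V_m\ot p_k^*\rho_m^{-1}). \]
For the $i$-th monomial of $W^T$, consider the diagonal map
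\[ C\longrightarrow C^{(E_{1i},\dots,E_{Ni})},\qquad x\longmapsto(E_{1i}x,\dots,E_{Ni}x). \]
The pullback of $\cR$ along this map is trivialized by \eqref{dual}. Let $\tau_i$ be the Gysin image of $1$, and put
\[ \tau(W^T)=\sum_i\tau_i . \]
All these classes have even degree on the symmetric products, so they commute.

Let $|\omega|=\PP(\pi_*\omega)\subset\Sym^{2g-2}C$ be the canonical system. On the summand $\mathbf r=(2g-2,\dots,2g-2)$, define $\int$ by restricting to $|\omega|^N$ and integrating over the fibers of $|\omega|^N\to B$. On the other summands, set $\int=0$. The following lemma shows that $\int$ is a Berezin integral.

\begin{Lemma}\label{det}
Integration over $|\omega|$ is an isomorphism $\Lambda^{2g-2}V_m\to\rho_m(\omega)$.
\end{Lemma}

\begin{proof}
We may assume that $B$ is a point. The fibers of the Abel--Jacobi map $a:\Sym^{2g-2}C\to\Pic^{2g-2}$ are copies of $\PP^{g-2}$, except for the fiber $|\omega|=\PP^{g-1}$. Powers of an ample class define a map
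\[ \bigoplus_{k=0}^{g-2}\CC[-2k]\longrightarrow Ra_*\CC . \]
Its cone is the skyscraper $H^{2g-2}(|\omega|)$ at $\omega$, placed in degree $2g-2$. Tensor with the local system attached to $\rho_m$ and take cohomology. A nontrivial rank one local system on a compact torus has no cohomology, so only the skyscraper contributes.
\end{proof}

\subsection{Reduced classes over smooth curves}
Let $W$ be a chain or a loop. Fix $k$ and write $J=J_k$. Consider the smooth varieties
\begin{align*}
\Sigma_k&=\prod_{i\le k}\Sym^{d_i}C\times\prod_{i>k}\Pic^{d_i},\\
\Theta_k&=\prod_{m\in J}\Sym^{2g-2}C\times\prod_{m\notin J}\Pic^{2g-2},\\
\Pi_k&=\prod_{m\in J}|\omega|\times\prod_{m\notin J}\{\omega\}\ \subset\ \Theta_k .
\end{align*}
A symmetric product of negative degree is understood to be empty.

Define a proper map $\nu:\Sigma_k\to\Theta_k$ as follows. For $m\in J$, its $m$-th component is the divisor $\sum_iE_{mi}D_i+\Lambda_m$. For $m\notin J$, it is the line bundle $\bigotimes_iL_i^{E_{mi}}\ot\cO(\Lambda_m)$, where $L_i=\cO(D_i)$ for $i\le k$. Since $|\omega|$ is the scheme-theoretic fiber of the Abel--Jacobi map over $\omega$, we have $\nu^{-1}(\Pi_k)=Z_k$.

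\begin{Lemma}\label{compare}
$[Z_k]^{\red}=\nu^![\Pi_k]$.
\end{Lemma}

\begin{proof}
The space $P_k$ and the bundles $F_i\ot\cO_i(1)$ and $\cO(E_m)$ descend from the gerbe to $S$. By the observation after \eqref{defred}, both classes are components of $c(\mathcal K)\cap c_F(Z_k)$ for suitable K-theory classes $\mathcal K$. Here $c_F$ is Fulton's intrinsic class. In each case the component has dimension $\dim B-\rank(\mathcal K+T_B)$. It therefore suffices to compare the two classes $\mathcal K+T_B$.

Let $\cD_i$ be the universal divisor, so that $\cO(\cD_i)=L_i\ot\cO_i(1)$. For the left side, the Euler sequence of $P_k$ gives
\begin{equation}\label{Kclass}
\sum_{i\le k}\big(\cO-R\pi_*\cO(\cD_i)\big)-\sum_{m\in J}\cO(E_m).
\end{equation}

For the right side, put $\mathcal H=R^1\pi_*\cO$, the relative tangent bundle of each Picard variety. The relative tangent bundle of $\Sym^{d_i}C$ has class
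\[ \pi_*\cO_{\cD_i}(\cD_i)=R\pi_*\cO(\cD_i)-\cO+\mathcal H . \]
The same formula shows that the normal bundle of $|\omega|$ in $\Sym^{2g-2}C$ has class $\mathcal H-\cO_{|\omega|}(1)$. In the $m$-th factor, $\cO_{|\omega|}(1)$ pulls back to $\cO(E_m)$, because $M_m(x)$ spans the tautological line.

So the normal bundle of $\Pi_k$ pulls back to $N\mathcal H-\sum_{m\in J}\cO(E_m)$. Subtracting $T_{\Sigma_k/B}$ gives \eqref{Kclass}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}
Both sides are multiplicative for sums in disjoint variables, so we may assume that $W$ is a chain or a loop. We take the Fourier coefficient of each term of Theorem \ref{ThmA}.

Let $\cR'$ be the local system on $\Theta_k$ obtained by placing $\rho_m$ on the $m$-th factor and tensoring with $\bigotimes_m\rho_m(\cO(-\Lambda_m))$. Its restriction to $\Pi_k$ is the pullback of $\varepsilon$. The trivializations \eqref{dual} give a flat section $\chi$ of $\nu^*\cR'$ on all of $\Sigma_k$, and $\chi$ restricts to $\chi_\rho$ on $Z_k$.

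Refined intersections are compatible with cycle classes and with proper pushforward \cite[Chapters 6 and 19]{Ful}. So Lemma \ref{compare} gives, for every $\zeta\in H^*(\Sigma_k)$,
\begin{equation}\label{mode}
s_*\big(\chi_\rho\cdot q_*(\zeta\cap[Z_k]^{\red})\big)=\int_{\Pi_k/B}\nu_*(\chi\zeta),\qquad \nu_*(\chi\zeta)\in H^*(\Theta_k,\cR').
\end{equation}

\medskip
Case $k<N$: We first check that $\Res\Phi_{k+1}$ is the restriction of a class on $\Sigma_k$. Since $E$ is invertible, \eqref{Wstr} expresses $c_1(L_i)$ as a rational combination of $c_1(\omega)$ and the marked sections. By Grothendieck--Riemann--Roch, the Chern classes of $R\pi_*L_i$ are therefore pulled back from $B$. Moreover
\[ (2g-2)h_i=\pi_*\big(([\cD_i]-c_1(L_i))\cdot c_1(\omega)\big), \]
so $h_i$ is pulled back from $\Sym^{d_i}C$. Hence \eqref{mode} applies.

Now $k+1\notin J_k$. Thus $\Theta_k$ has a factor $\Pic^{2g-2}$ on whose fibers $\cR'$ is nontrivial. The direct image of $\cR'$ along that factor is zero, so $H^*(\Theta_k,\cR')=0$. The first $N$ terms of Theorem \ref{ThmA} therefore contribute nothing.

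\medskip
Case $k=N$: Here $\Theta_N=C^{(2g-2,\dots,2g-2)}$ and $\Pi_N=|\omega|^N$. By \eqref{mode} and the previous case,
\[ \widehat c_W(\rho)=(-1)^N\delta\int\nu_*\chi . \]

Suppose that all $d_i\ge0$. The map $\prod_iC^{d_i}\to\Sigma_N$ has degree $\prod_id_i!$. Its composite with $\nu$ adds together $d_i$ copies of the $i$-th diagonal map of \S\ref{Berezin}, for each $i$, and the divisors $\Lambda_m$. The trivializations of the local systems agree. Hence
\[ \nu_*\chi=\prod_i\frac{\tau_i^{d_i}}{d_i!}\ \prod_{k,m}y_m(p_k)^{b_{mk}} . \]
The $d_i$ are the unique solution of the equations $\sum_iE_{mi}d_i+\sum_kb_{mk}=2g-2$. So this product is the only term of $\exp(\tau(W^T))\prod_{k,m} y_m(p_k)^{b_{mk}}$ on which $\int$ can be nonzero.

If some $d_i<0$, then $\Sigma_N$ is empty and no such term exists, so both sides vanish. \hfill$\Box$

\subsection{Consequences}
Let $G_W=E^{-1}\ZZ^N/\ZZ^N$ be the group of diagonal symmetries of $W$. Let $G\subset G_W$ be an admissible subgroup containing the chosen sectors. Its dual group $G^T$ is the character group of $G_W/G$. The moduli space for the pair $(W,G)$ determines an open and closed subscheme $S^G\subset S$, whose fibers are torsors under $H_1(C_b,\ZZ)\ot G$. Up to a nonzero constant, the FJRW class of $(W,G)$ on $B$ is $s_*(c_W|_{S^G})$.

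For a $G^T$-local system $\rho$, the section $\chi_\rho$ is constant on the fibers of $S^G\to B$. We use it to trivialize $\varepsilon$.

\begin{Cor}\label{groups}
Let $W$ be a loop or $W=x^r$. After a base change over which all $G^T$-local systems are defined,
\[ |G^T|^{2g}\,s_*(c_W|_{S^G})=s_*c_W+(-1)^N\delta\sum_{\rho\ne1}\int\exp\big(\tau(W^T)\big)\prod_{k,m}y_m(p_k)^{b_{mk}}, \]
where $\rho$ runs over the nontrivial elements of $H^1(C_b,G^T)$.
\end{Cor}

\begin{proof}
The group $H^1(C_b,G^T)$ is the annihilator of $H_1(C_b,\ZZ)\ot G$. By the orthogonality of characters, the left side is $\sum_\rho\widehat c_W(\rho)$.

For a loop, \eqref{dual} reads $\rho_i^{a_i}\ot\rho_{i+1}\cong\CC$, with indices modulo $N$. So if one component of $\rho$ is trivial on a fiber, then all are. Thus Theorem \ref{ThmB} applies to every $\rho\ne1$.
\end{proof}

\begin{example}
Let $W=x^2$, $g=2$, and $n=0$, and let $B$ be a point. Then $c_W$ is $-1$ on the six odd theta characteristics and $1$ on the ten even ones, so $\widehat c_W(\rho)=\pm4$ for $\rho\ne1$. On the other side, the diagonal of $\Sym^2C$ meets $|\omega|$ at the six Weierstrass points, four with one sign and two with the other. So $-2\int\tau=\pm4$ as well.
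\end{example}

\begin{example}
Let $W=x^r$ and $n=0$, with $2g-2=rd$. Then $\tau\in H^{r-2}(B,\Lambda^rV)$, and for $\rho\ne1$,
\[ \widehat c_W(\rho)=-r\int\frac{\tau^d}{d!}. \]
For $r=3$, every nontrivial Fourier coefficient of the 3-spin class is therefore a multiple of the top exterior power of a twisted Gross--Schoen class.
\end{example}

\end{document}
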